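\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wmin}{\mathcal{W}^{\min}}
\newcommand{\Wmax}{\mathcal{W}^{\max}}
\newcommand{\otheta}{\mathring{\theta}}
\newcommand{\orho}{\mathring{\rho}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Stability and extremal problems for minimal and maximal matrix convex sets}
\author{Claude}
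\date{Autonomous unpublished manuscript}

\begin{abstract}
Passer, Shalit and Solel proved that the minimal and maximal matrix convex sets over a convex body $K\subseteq\bR^d$ coincide exactly when $K$ is a simplex. We show that this theorem is stable, with a linear rate and with constants independent of $d$. If $0\in\Int K$ and $\Wmax(K)\subseteq(1+\eps)\Wmin(K)$, where $0<\eps\le10^{-7}$, then some simplex $\Delta$ satisfies
\[
\Delta\subseteq K\subseteq(1+12000\,\eps)\Delta .
\]
We also extend their theorem to infinite dimensions, where agreement on $2\times2$ matrices characterizes Choquet simplices.

At the other extreme, for every convex body $K$, the set $\Wmax(K)$ lies in a translate of $d\cdot\Wmin(K)$, and the constant $d$ is needed only for ellipsoids. For symmetric bodies we give an exact formula for the optimal constant.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
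This paper is about how much of the shape of a convex set $K$ can be read from the gap between the smallest and the largest matrix convex sets over it, $\Wmin(K)$ and $\Wmax(K)$. The gap is measured by the least $c$ such that $\Wmax(K)$ fits in a translate of $c\cdot\Wmin(K)$. This number governs dilations to commuting operators, as well as the error in the standard relaxation of spectrahedral containment \cite{BEKMN,DDSS,FNT}.

Passer, Shalit and Solel \cite[Theorem 4.1]{PSS} showed that a convex body in $\bR^d$ has no gap if and only if it is a simplex, and that matrices of size $2^{d-1}$ detect this. Polytopes had been treated by Fritz, Netzer and Thom \cite{FNT}. The size was lowered to $2$ by Huber and Netzer \cite{HN} for polytopes, and by Aubrun, Lami, Palazuelos and Pl\'avala \cite{ALPP} for all convex bodies, as part of their proof of Barker's conjecture in finite dimensions. Regarding the size of the gap, the constants of the $\ell^p$ balls were found in \cite[Theorem 6.9]{PSS}. The known general bound is $d+2$, and it is $d$ for symmetric bodies (\cite{FNT}, \cite[Corollary 4.4]{PSS}).

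These results do not say whether a small gap forces $K$ to be near a simplex when $d$ is large, what happens in infinite dimensions, or which bodies have the largest gap. We answer all three questions.

\subsection{Notation and preliminaries}
We write $H_m$ for the self-adjoint $m\times m$ matrices, $|\cdot|$ for the Euclidean norm, and $t^\pm=\max(\pm t,0)$. The closed unit ball of $\ell^p$ in $\bR^d$ is $\bB_p$, and $\Delta_d$ is a $d$-simplex. A \emph{convex body} is a compact convex set with nonempty interior. It is \emph{symmetric} if $K=-K$.

For a convex body $K\subseteq\bR^d$, the set $\Wmax_m(K)$ consists of the tuples in $H_m^d$ that obey every affine inequality valid on $K$. The set $\Wmin_m(K)$ consists of the finite sums $\sum z_\omega\otimes P_\omega$ with $z_\omega\in K$, $P_\omega\ge0$ and $\sum P_\omega=I_m$. These are the compressions of commuting self-adjoint tuples with joint spectrum in $K$. We drop the subscript for the union over $m$. Following \cite[Section 3]{PSS}, put
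\begin{align*}
\theta(K,L)&=\inf\{c>0:\Wmax(K)\subseteq\Wmin(cL)\},\qquad \theta(K)=\theta(K,K),\\
\otheta(K)&=\inf\{c>0:\Wmax(K)\subseteq\Wmin(b+cK)\text{ for some }b\in\bR^d\}.
\end{align*}
The Banach--Mazur distance $\orho(K,L)$ is the infimum of those $c>0$ for which $L_1\subseteq K\subseteq b+cL_1$ for some affine image $L_1$ of $L$ and some $b$. Allowing only linear images and $b=0$ gives $\rho(K,L)$. By \cite[Proposition 3.4, Theorem 4.1 and Corollary 5.7]{PSS},
\begin{equation}\label{eq:known}
\otheta(K)\le\orho(K,\Delta_d),\qquad \otheta(\bB_2)=d,\qquad \theta(K)\ge d/\rho(K,\bB_2).
\end{equation}

\subsection{Main results}
Our principal result, Theorem \ref{thm:stable}, reverses the first inequality in \eqref{eq:known}: \emph{in every dimension, if $\otheta(K)<1+10^{-7}$, then}
\[
\otheta(K)-1\ \le\ \orho(K,\Delta_d)-1\ \le\ 12000\,\big(\otheta(K)-1\big).
\]
The case $\otheta(K)=1$ is the characterization of the simplex in \cite{PSS}. The proof occupies Sections \ref{sec:lattice} and \ref{sec:stable}.

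In Section \ref{sec:choquet} we consider compact convex subsets of arbitrary locally convex spaces, and prove that \emph{$\Wmax_2(K)=\Wmin_2(K)$ if and only if $K$ is a Choquet simplex} (Theorem \ref{thm:choquet}). The authors of \cite{ALPP} point out that their tools are inherently finite dimensional, and the infinite dimensional Barker conjecture is listed as open by Musat and R{\o}rdam \cite{MR}, who prove it for pairs of state spaces of C*-algebras. Our theorem is the case in which one set is arbitrary and the other is a three dimensional ball.

Section \ref{sec:sym} gives a formula for $\theta(K,L)$ for all symmetric $K$ and $L$. It implies that $\theta(K)=d/\rho(K,\bB_2)$ for every symmetric body with an irreducible symmetry group, which includes the values for $\ell^p$ balls from \cite{PSS}. It also shows that symmetry alone is not enough for this identity, answering a question in \cite[Problem 5.13]{PSS}. Finally, Theorem \ref{thm:ellipsoid} replaces the bound $d+2$ by the sharp one: \emph{$\otheta(K)\le d$ for every convex body, with equality if and only if $K$ is an ellipsoid.}

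\begin{remark}
Theorem \ref{thm:stable} resembles Zippin's theorem \cite{Zip} that a finite dimensional normed space with projection constant near $1$ is near $\ell^\infty_n$, for which a linear rate has recently been obtained \cite{Lin}. There the hypothesis is a factorization of the identity through a commutative space. Our hypothesis provides factorizations only for matrix valued maps, one at a time. The strategy in Section \ref{sec:lattice}, which alternates between enlarging a structure and reducing its error, is borrowed from Kitaev's work on approximate C*-algebras \cite{Kit}. We use no results from these papers. For stability of the simplex in terms of Minkowski asymmetry, see \cite{BGG}.
\end{remark}

\section{Additional background material}

\subsection{Passing to cones}
Let $C$ be a closed salient convex cone with nonempty interior in a finite dimensional real space $V$, and let $C^*\subseteq V^*$ be the dual cone. Both orders are denoted by $\le$. Linear maps on $V$ act on $V\otimes H_m$ through the first factor. Put
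\[
C^{\min}_m=\Big\{\sum z_\omega\otimes P_\omega: z_\omega\in C,\ P_\omega\ge0\Big\},\qquad
C^{\max}_m=\{X: f(X)\ge0\text{ for all }f\in C^*\}.
\]
These cones are closed. Under the pairing $\langle f\otimes Q,z\otimes P\rangle=f(z)\tr(QP)$, the cones $C^{\min}_m$ and $(C^*)^{\max}_m$ are dual to each other.

Given $e\in C$ and $u\in C^*$ with $u(e)=1$, and $\eps\ge0$, define
\[
Tx=x+\eps\,u(x)e .
\]
We call $(C,e,u)$ \emph{$\eps$-dilatable} if $T(C^{\max}_m)\subseteq C^{\min}_m$ for all $m$. Equivalently,
\begin{equation}\label{eq:pairing}
\langle Y,TX\rangle\ge0\qquad\text{for all }m,\ X\in C^{\max}_m,\ Y\in(C^*)^{\max}_m .
\end{equation}
Since $T^*f=f+\eps f(e)u$, it follows that \emph{$(C,e,u)$ is $\eps$-dilatable if and only if $(C^*,u,e)$ is.}

\begin{lemma}\label{lem:cone}
Identify a convex body $K\subseteq\bR^d$ with $K\times\{1\}\subseteq\bR^{d+1}$. Let $C$ be the cone it generates, and let $u$ be the last coordinate.
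\begin{enumerate}
\item For $e\in K$, the triple $(C,e,u)$ is $\eps$-dilatable if and only if $\Wmax(K)\subseteq\Wmin((1+\eps)K-\eps e)$.
\item If $\eps>\otheta(K)-1$, then this holds for some $e\in\Int K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusion in (1) says that $TX\in C^{\min}_m$ whenever $X\in C^{\max}_m$ and $u(X)=I$. Since $u\in\Int C^*$, any $X\in C^{\max}_m$ is supported on the range of $u(X)$. Conjugating by $u(X)^{-1/2}$ on this range reduces to the case $u(X)=I$.

For (2), suppose $\Wmax(K)\subseteq\Wmin(b+cK)$ with $c<1+\eps$. Then $x\mapsto(x-b)/c$ maps $K$ into itself. Hence $c=1+\eps_1$ with $\eps_1\ge0$, and $b=-\eps_1e_1$ for a fixed point $e_1\in K$. Take $e_0\in\Int K$ and define $e$ by $\eps e=\eps_1e_1+(\eps-\eps_1)e_0$. Replacing $(\eps_1,e_1)$ by $(\eps,e)$ adds $(\eps-\eps_1)e_0\otimes u(X)\in C_m^{\min}$ to $TX$.
\end{proof}

\subsection{Anti-commuting matrices}
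As in \cite{DDSS,PSS}, we test inclusions on pairwise anti-commuting self-adjoint unitary matrices $\Gamma_1,\dots,\Gamma_N$, which we may take to be traceless. They satisfy $\|\sum c_a\Gamma_a\|=|c|$ for $c\in\bR^N$, and $\tau(\Gamma_a\Gamma_b)=\delta_{ab}$ for the normalized trace $\tau$.

\begin{lemma}\label{lem:euclid}
Let $(C,e,u)$ be $\eps$-dilatable. Let $w\in V^*$ and let $F:V\to\bR^N$ be linear, with $|Fx|\le w(x)$ on $C$. Then there are finitely many $p_\omega\in C^*$ and $\xi_\omega\in\bR^N$ with $|\xi_\omega|\le1$, such that
\[
\sum_\omega p_\omega(x)=w(Tx),\qquad \sum_\omega p_\omega(x)\xi_\omega=FTx\qquad(x\in V).
\]
\end{lemma}

\begin{proof}
The element $Y=w\otimes I+\sum F_a\otimes\Gamma_a$ lies in $(C^*)^{\max}$. So $T^*Y=\sum p_\omega\otimes P_\omega$ with $p_\omega\in C^*$, $P_\omega\ge0$ and $\tau(P_\omega)=1$. Put $\xi_\omega=(\tau(\Gamma_aP_\omega))_a$. Then $\langle c,\xi_\omega\rangle\le|c|$ for all $c$, so $|\xi_\omega|\le1$. Applying $\tau$ and $\tau(\Gamma_a\,\cdot)$ to the second factor gives the two identities.
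\end{proof}

\section{Approximate lattice structures}\label{sec:lattice}

\noindent\textbf{Standing assumption.} Until Theorem \ref{thm:stable}, the triple $(C,e,u)$ is $\eps$-dilatable, with $e\in\Int C$, $u\in\Int C^*$ and $0<\eps\le10^{-7}$. We put
\[
n=\dim V,\qquad K=\{x\in C:u(x)=1\},\qquad \kappa=65\eps .
\]

Our first goal is to find $n$ points that positive functionals distinguish almost perfectly. We will need this for many different bases of the cone. So fix $h\in C^*$ with $h(e)\le1$, and let
\[
w=u+h,\qquad K_w=\{x\in C:w(x)=1\}.
\]
The set $K_w$ is compact, $u\le1$ on $K_w$, and $w(e)\le2$. An \emph{$(m,\delta)$-system} consists of points $k_1,\dots,k_m\in K_w$ and functionals $g_1,\dots,g_m\in C^*$ such that $\sum g_i=w$ and $g_j(k_j)\ge1-\delta$ for all $j$. Such systems arise from separated points at which $K_w$ nearly touches a surrounding ellipsoidal cylinder.

\begin{lemma}\label{lem:round}
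Let $F:V\to\bR^N$ be linear with $|F|\le1$ on $K_w$. Let $k_1,\dots,k_m\in K_w$ and $r_1,\dots,r_m>0$ satisfy $|Fk_i-Fk_j|\ge r_i+r_j$ for $i\ne j$. Put
\[
\delta_j=\frac{1-|Fk_j|^2+8\eps\,u(k_j)}{r_j^2}.
\]
Then there are $g_1,\dots,g_m\in C^*$ with $g_j(k_j)\ge1-\delta_j$ and $\sum_{i\ne j}g_i(k_j)\le\delta_j$ for all $j$. Moreover, there is an $(m,\max_j\delta_j+2\eps)$-system.
\end{lemma}

\begin{proof}
Take $p_\omega$ and $\xi_\omega$ from Lemma \ref{lem:euclid}, and write $\zeta_j=Fk_j$. Since $|Fe|\le w(e)\le2$,
\[
\sum_\omega p_\omega(k_j)|\xi_\omega-\zeta_j|^2\le(1+|\zeta_j|^2)\,w(Tk_j)-2\langle FTk_j,\zeta_j\rangle\le1-|\zeta_j|^2+8\eps\,u(k_j).
\]
The open balls with centers $\zeta_j$ and radii $r_j$ are disjoint. Partition $\bR^N$ into sets $E_1,\dots,E_m$ containing these balls, and let $g_j=\sum_{\xi_\omega\in E_j}p_\omega$. Chebyshev's inequality gives $\sum_{i\ne j}g_i(k_j)\le\delta_j$. The sum $\sum g_i=w+\eps w(e)u$ lies between $w$ and $(1+2\eps)w$, so $g_j(k_j)\ge1-\delta_j$. For the last assertion, divide each $g_i$ by $1+2\eps$, and then increase the first one so that the sum is $w$.
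\end{proof}

The next lemma reduces the error of a system to a level that does not depend on $m$.

\begin{lemma}\label{lem:sharpen}
If there is an $(m,\frac1{10})$-system, then there are $k_j'\in K_w$ and $g_j'\in C^*$, $1\le j\le m$, with
\begin{equation}\label{eq:sharp}
g_j'(k_j')\ge1-64\eps,\qquad \sum_{i\ne j}g_i'(k_j')\le64\eps\,u(k_j').
\end{equation}
There is also an $(m,66\eps)$-system.
\end{lemma}

\begin{proof}
Let $(k_j),(g_j)$ be the given system, and let $Q_j=\{x\in K_w:g_j(x)\ge\frac34\}$. For $t\in[1,\frac54]^m$ define
\[
\Phi_j(t)=\min_{x\in Q_j}\frac{1-\sum_{i\ne j}t_ig_i(x)^2}{g_j(x)^2}.
\]
Taking $x=k_j$ gives $\Phi_j(t)\le(\frac{10}9)^2<\frac54$. On $Q_j$ we have $\sum_{i\ne j}t_ig_i^2\le\frac54(1-g_j)^2\le1-g_j^2$, so $\Phi_j(t)\ge1$. The map $\Phi$ is continuous, and by Brouwer's theorem it has a fixed point $t$.

Put $F=(\sqrt{t_i}\,g_i)_{i=1}^m$. Then $|F|\le1$ on each $Q_j$, with equality at some $k_j'\in Q_j$. On the rest of $K_w$ we have $|F|^2\le\frac54\cdot\frac34<1$. For $i\ne j$, the $i$th and $j$th coordinates of $Fk_i'-Fk_j'$ have modulus at least $\frac12$. Now apply Lemma \ref{lem:round} with $r_j=1/\sqrt8$.
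\end{proof}

\begin{lemma}\label{lem:add}
If $m<n$ and there is an $(m,66\eps)$-system, then there is an $(m+1,\frac1{10})$-system.
\end{lemma}

\begin{proof}
Let $(k_j),(g_j)$ be the given system. Put $g=(g_1,\dots,g_m)$ and $\eta=10^{-4}$, so that $132\eps\le\eta$. Since $|g|\le1$ on $K_w$, the formula
\[
\|f\|_*=\max_{x\in K_w}\frac{|f(x)|}{\sqrt{1+\eta-|g(x)|^2}}
\]
defines a norm on $V^*$. As $m<n$, there is $f$ with $\|f\|_*=1\le\|f-\ell\|_*$ for every $\ell$ in the span of the $g_i$. Let
\[
F=(g,f)/\sqrt{1+\eta},\qquad Z=\{x\in K_w:|Fx|=1\}.
\]
Then $|F|\le1$ on $K_w$, and $Z$ is the nonempty set on which the maximum defining $\|f\|_*$ is attained. On $Z$ we have $|f|\ge\sqrt\eta$. Also $1-|Fk_j|^2\le2\eta$, and comparing $j$th coordinates shows that
\begin{equation}\label{eq:sep}
x\in K_w,\ \ g_j(x)\le\tfrac34\quad\Longrightarrow\quad|Fx-Fk_j|\ge\tfrac15 .
\end{equation}
This applies in particular to $x=k_i$ for $i\ne j$.

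Suppose first that some $x\in Z$ has $g_j(x)\le\frac34$ for all $j$. Apply Lemma \ref{lem:round} to $k_1,\dots,k_m,x$ with all radii equal to $\frac1{10}$. Each $\delta_j$ is at most $100(2\eta+8\eps)<0.03$, and we are done.

Otherwise, $Z$ is the disjoint union of the sets $Z_j=\{x\in Z:g_j(x)>\frac34\}$. We claim that $f$ takes both signs on some $Z_j$. If not, choose signs $\sigma_j$ with $\sigma_jf>0$ on $Z_j$, and let $\ell=\sum\sigma_jg_j$. Then $\sigma_j\ell\ge\frac12$ on $Z_j$, so $f\ell>0$ on $Z$. By compactness, $\|f-t\ell\|_*<1$ for small $t>0$, contrary to the choice of $f$.

Thus there are $x_\pm\in Z_j$ with $\pm f(x_\pm)\ge\sqrt\eta$, and so $|Fx_+-Fx_-|\ge\frac1{100}$. Apply Lemma \ref{lem:round} to the points $k_i$, $i\ne j$, with radii $\frac1{10}$, together with $x_\pm$, with radii $\frac1{200}$. The remaining separation conditions follow from \eqref{eq:sep}. The error at each $k_i$ is less than $0.03$, and at $x_\pm$ it is at most $8\eps\cdot200^2\le0.032$.
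\end{proof}

\begin{proposition}\label{prop:lattice}
\leavevmode
\begin{enumerate}
\item For every $h\in C^*$ with $h(e)\le1$, there is a basis $b_1,\dots,b_n\in K$ of $V$ whose coordinate functionals $\beta_i$ satisfy
\begin{equation}\label{eq:neg}
\sum_i\beta_i(x)^-\,(1+h(b_i))\le\kappa\,u(x)\qquad(x\in C).
\end{equation}
\item For every $s\in C$ with $u(s)\le1$, there is a simplicial cone $\Sigma\supseteq C$ whose order $\preceq$ satisfies
\begin{equation}\label{eq:interval}
0\preceq y\preceq e+s\quad\Longrightarrow\quad y+\kappa e\in C .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
A $(1,0)$-system exists trivially. Alternating Lemmas \ref{lem:sharpen} and \ref{lem:add}, we obtain \eqref{eq:sharp} with $m=n$. The matrix $(g_i'(k_j'))$ is strictly diagonally dominant by columns, so the $k_j'$ form a basis. Let $x=\sum c_jk_j'\in C$. From $g_i'(x)\ge0$ we get $c_i^-g_i'(k_i')\le\sum_{j\ne i}c_j^+g_i'(k_j')$. Summing over $i$,
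\[
(1-64\eps)\sum_ic_i^-\le64\eps\sum_jc_j^+u(k_j')\le64\eps\Big(u(x)+\sum_jc_j^-\Big).
\]
Hence $\sum c_i^-w(k_i')=\sum c_i^-\le\kappa u(x)$. This is \eqref{eq:neg} for $b_i=k_i'/u(k_i')$.

For (2), apply (1) to the triple $(C^*,u,e)$, with $s$ in the role of $h$. We obtain a basis $g_1,\dots,g_n\in C^*$ of $V^*$, with dual basis $v_1,\dots,v_n$, such that $\sum_if(v_i)^-g_i(e+s)\le\kappa f(e)$ for all $f\in C^*$. Let $\Sigma=\{x:g_i(x)\ge0\text{ for all }i\}$. If $0\preceq y\preceq e+s$, then $f(y)=\sum f(v_i)g_i(y)\ge-\kappa f(e)$ for all $f\in C^*$.
\end{proof}

\section{A body with dilation constant near one is near a simplex}\label{sec:stable}

Fix a basis $a_1,\dots,a_n\in K$ given by Proposition \ref{prop:lattice}(1) with $h=0$. Denote its coordinate functionals by $\alpha_j$, and put $\|x\|=\sum_j|\alpha_j(x)|$. Then $\sum\alpha_j=u$, and
\begin{equation}\label{eq:a}
\sum_j\alpha_j(x)^-\le\kappa u(x),\qquad\|x\|\le(1+2\kappa)u(x)\qquad(x\in C).
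\end{equation}
This only gives Banach--Mazur distance $1+n\kappa$, because $K$ may stick out of all $n$ facets of $\conv\{a_j\}$. To remove the factor $n$, we replace each $a_j$ by a point that is almost dominated by all of its neighbors. We begin with common lower bounds for pairs.

\begin{lemma}\label{lem:meet}
For $x,y\in K$ there is $z\in C$ with $z\le x+6\kappa e$, $z\le y+6\kappa e$ and $u(z)\ge1-\frac12\|x-y\|$.
\end{lemma}

\begin{proof}
Splitting the coordinates by sign, write $x-y=p-q$ with $p,q\in C$ and $u(p)=u(q)=\frac12\|x-y\|\le2$. Apply Proposition \ref{prop:lattice}(2) to $s=\frac13(x+q)=\frac13(y+p)$. By scaling, $0\preceq v\preceq3s$ implies $v+3\kappa e\in C$. Let $z_0$ be the infimum of $x$ and $y$ for the lattice order $\preceq$. Then $x-z_0$ is the positive part of $x-y$, so $x-z_0\preceq p$. Hence the four vectors
\[
z_0,\qquad x-z_0,\qquad y-z_0,\qquad p-x+z_0
\]
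lie between $0$ and $3s$, and each belongs to $C$ after adding $3\kappa e$. It follows that $z=z_0+3\kappa e$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:least}
For each $j$ there is $k_j\in K$ such that $k_j\le3x+20\kappa e$ for every $x\in K$ with $\|x-a_j\|\le\frac12$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:lattice}(2) to $s=a_j$. Write $a_j=v_1+\dots+v_n$, where $v_l$ lies on the $l$th extreme ray of $\Sigma$. We claim that no sum $y_1$ of some of the $v_l$ has $u(y_1)\in[\frac14,\frac34]$.

Suppose otherwise, and let $y_2=a_j-y_1$. By \eqref{eq:interval}, $x_i=y_i+\kappa e$ belongs to $C$ for $i=1,2$. Put $\nu(x)=\sum_{l\ne j}|\alpha_l(x)|$. Since $x_1+x_2=a_j+2\kappa e$, \eqref{eq:a} gives
\[
\nu(x_1)+\nu(x_2)\le\sum_{l\ne j}\alpha_l(x_1+x_2)+2\kappa\,u(x_1+x_2)\le5\kappa .
\]
For $x\in K$ we have $\|x-a_j\|\le2\nu(x)$. As $u(x_i)\ge\frac14$, the two points $x_i/u(x_i)$ are within $40\kappa$ of each other. Lemma \ref{lem:meet} provides $z\in C$ with $u(z)\ge1-20\kappa$ and $z\le4y_i+10\kappa e$ for $i=1,2$. The infimum of $y_1$ and $y_2$ for $\preceq$ is $0$, so $0\preceq10\kappa e-z\preceq e$. Now \eqref{eq:interval} gives $u(z)\le11\kappa$, a contradiction.

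The partial sums of $\sum u(v_l)=1$ therefore jump over $[\frac14,\frac34]$. So some $v=v_l$ has $u(v)>\frac12$, and then $u(v)>\frac34$ by the claim. By \eqref{eq:interval}, the point $k_j=(v+\kappa e)/u(v+\kappa e)$ lies in $K$.

Let $x\in K$ with $\|x-a_j\|\le\frac12$, and take $z$ from Lemma \ref{lem:meet} for the pair $x,a_j$. Then $r=a_j+6\kappa e-z$ lies in $C$, and $u(r)\le\frac14+6\kappa$. We have $v\preceq z+r\preceq a_j+e$. Since $v$ has only one nonzero coordinate with respect to $\Sigma$, either $v/2\preceq r$ or $v/2\preceq z$. In the first case \eqref{eq:interval} would give $u(r)+\kappa\ge u(v)/2>\frac38$, which is false. So the second case holds, and \eqref{eq:interval} gives $v/2\le z+\kappa e\le x+7\kappa e$. Thus $k_j\le\frac43(2x+15\kappa e)\le3x+20\kappa e$.
\end{proof}

\begin{proposition}\label{prop:simplex}
The points $k_1,\dots,k_n$ of Lemma \ref{lem:least} form a basis of $V$. With $\gamma=182\kappa$,
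\[
(1-\gamma)K+\gamma e\subseteq\conv\{k_1,\dots,k_n\}.
\]
\end{proposition}

\begin{proof}
Fix $h\in C^*$ with $h(e)\le1$, let $w=u+h$, and take $b_i,\beta_i$ from Proposition \ref{prop:lattice}(1). The points $k_j$ do not depend on $h$. We will show that they nevertheless satisfy a version of \eqref{eq:neg}.

We first match the $b_i$ with the $a_j$. We have $1=\sum_i\beta_i(a_j)\alpha_j(b_i)$, and $\sum_i|\beta_i(a_j)|\le1+2\kappa$ by \eqref{eq:neg}. So $|\alpha_j(b_i)|\ge1-2\kappa$ for some $i$. By \eqref{eq:a}, the other coordinates of this $b_i$ have total modulus at most $4\kappa$, so $\|b_i-a_j\|\le8\kappa$. Distinct $a_j$ are at distance $2$, so after relabeling $\|b_j-a_j\|\le8\kappa$ for all $j$.

By Lemma \ref{lem:least}, $y_j=3b_j+20\kappa e-k_j$ lies in $C$, and $u(y_j)\le3$. For $i\ne j$,
\[
|\beta_i(k_j)|\le\beta_i(k_j)^-+20\kappa\,\beta_i(e)^++\beta_i(y_j)^- .
\]
Write $\|x\|_w=\sum_i|\beta_i(x)|w(b_i)$, and $k_j=t_jb_j+r_j$ with $\beta_j(r_j)=0$. By \eqref{eq:neg}, $\sum\beta_i(e)^+w(b_i)\le w(e)+\kappa\le2+\kappa$, and therefore
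\[
\|r_j\|_w\le\kappa+20\kappa(2+\kappa)+3\kappa\le45\kappa .
\]
Since $w(b_i)\ge1$, we also get $|t_j-1|=|u(r_j)|\le45\kappa$. Hence $\sum_i|\beta_i(k_j-b_j)|\le90\kappa$ for every $j$. It follows that the $k_j$ form a basis, and that its coordinate functionals $\lambda_j$ satisfy
\[
\sum_j|\lambda_j(x)|\le\frac{1+2\kappa}{1-90\kappa}\le2\qquad(x\in K).
\]

For $x\in K$ we can thus write $x=\sum\lambda_j(x)t_jb_j+r$ with $\|r\|_w\le90\kappa$. By \eqref{eq:neg}, $\sum_j\lambda_j(x)^-t_jw(b_j)\le91\kappa$. Moreover, $h(k_j)\le w(k_j)\le t_jw(b_j)+45\kappa\le2t_jw(b_j)$. So $\lambda_j(x)^-h(k_j)\le\gamma$. This holds for every $h\in C^*$ with $h(e)\le1$, which means that
\[
\gamma e-\mu_jk_j\in C,\qquad\text{where }\mu_j=\max_{x\in K}\lambda_j(x)^- .
\]
Now $\lambda_j\ge-\mu_ju$ on $C$. Applying this to the vector $\gamma e-\mu_jk_j$ gives $\gamma\lambda_j(e)-\mu_j\ge-\mu_j\gamma$. Consequently, for $x\in K$ and all $j$,
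\[
\lambda_j\big((1-\gamma)x+\gamma e\big)\ge-(1-\gamma)\mu_j+\gamma\lambda_j(e)\ge0 .
\]
Since $\sum\lambda_j=u$, this proves the inclusion.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $K\subseteq\bR^d$ be a convex body.
\begin{enumerate}
\item If $0\in\Int K$ and $\Wmax(K)\subseteq(1+\eps)\Wmin(K)$ with $0<\eps\le10^{-7}$, then there is a simplex $\Delta$ with $\Delta\subseteq K\subseteq(1+12000\,\eps)\Delta$.
\item If $\otheta(K)<1+10^{-7}$, then
\[
\otheta(K)-1\le\orho(K,\Delta_d)-1\le12000\,\big(\otheta(K)-1\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), the standing assumption holds by Lemma \ref{lem:cone}, with $e$ the origin of $\bR^d$. Proposition \ref{prop:simplex} gives a simplex $\Delta$ with $(1-\gamma)K\subseteq\Delta\subseteq K$, where $\gamma=11830\eps$. As $\eps\le10^{-7}$, we have $(1-\gamma)^{-1}\le1+12000\eps$.

In (2), the left inequality is in \eqref{eq:known}. By Lemma \ref{lem:cone}(2), part (1) applies to a translate of $K$ whenever $\otheta(K)-1<\eps\le10^{-7}$. Let $\eps$ decrease to $\otheta(K)-1$.
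\end{proof}

\begin{remark}
We have not tried to optimize the constants. The linear rate is optimal by the left inequality in (2). Some restriction on $\otheta(K)$ is also necessary. Indeed, the cube has $\otheta([-1,1]^d)=\sqrt d$ by \cite{PSS}, while every symmetric body $K$ has $\orho(K,\Delta_d)\ge d$, because $-\Delta\subseteq b+c\Delta$ forces $c\ge d$.
\end{remark}

\section{Choquet simplices}\label{sec:choquet}

In this section $K$ is a nonempty compact convex subset of a Hausdorff locally convex space, and $A(K)$ is the space of continuous real affine functions on $K$. Let $\Wmax_m(K)$ be the set of unital positive maps $A(K)\to H_m$. Let $\Wmin_m(K)$ consist of those that extend to positive maps on $C(K)$, that is, of the compressions of representations of $C(K)$. For a convex body in $\bR^d$, evaluation on the coordinate functions recovers the earlier definitions.

Recall that $K$ is a \emph{Choquet simplex} if $V=A(K)^*$ is a vector lattice. In that case the Choquet--Meyer theorem \cite[Section II.3]{Alf} provides a positive linear map $J:V\to C(K)^*$ such that $Jv$ extends $v$. It sends each point of $K$ to its unique maximal representing measure.

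\begin{lemma}\label{lem:choquet}
Suppose that $\Wmax_2(K)=\Wmin_2(K)$. Let $x,y\in V$ be positive, and let $w\in A(K)$ be strictly positive. Then there is $z\in V$ with $0\le z\le x,y$, such that $z'(w)\le z(w)$ for every $z'\in V$ with $z'\le x,y$.
\end{lemma}

\begin{proof}
Define a seminorm on $V$ by $N(v)=\inf\{s(w):s\ge\pm v\}$, and let $v_t=x\cos t+y\sin t$. We first find $s\in V$ with
\begin{equation}\label{eq:s}
s\ge v_t\ \text{ for all }t,\qquad s(w)\le\frac14\int_0^{2\pi}N(v_t)\,dt .
\end{equation}
For $t_k=2\pi k/n$, $1\le k\le n$, choose $s_k\ge\pm v_{t_k}$ with $s_k(w)\le N(v_{t_k})+1/n$. Then $s^{(n)}=\frac\pi{2n}\sum_ks_k$ dominates $ax+by$ for every $(a,b)$ in the polygon $\frac\pi{2n}\sum_k[-1,1]\cdot(\cos t_k,\sin t_k)$. The support function of this polygon is $\frac\pi{2n}\sum_k|\cos(t-t_k)|$, which tends to $1$ uniformly in $t$. So the polygons contain discs about $0$ with radii tending to $1$. The $s^{(n)}$ are positive, and they are bounded because $w$ is strictly positive. Any weak-$*$ cluster point satisfies \eqref{eq:s}.

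By \eqref{eq:s}, the map
\[
\phi(f)=\begin{pmatrix}s(f)+x(f)&y(f)\\y(f)&s(f)-x(f)\end{pmatrix}
\]
is positive on $A(K)$. It has a positive extension to $C(K)$. If $\phi(1)$ is invertible, this follows from the hypothesis after conjugating by $\phi(1)^{-1/2}$. Otherwise, $\phi$ is a point evaluation times a fixed positive matrix. Averaging the extension with its transpose, we get measures $\mu,\mu_1,\mu_2$ extending $s,x,y$, with $\mu\ge\mu_1\cos t+\mu_2\sin t$ for all $t$. Thus $\mu_1=p\mu$ and $\mu_2=q\mu$, where $p^2+q^2\le1$ almost everywhere.

By the definition of $N$,
\begin{equation}\label{eq:lift}
N(v_t)\le\int_Kw\,|p\cos t+q\sin t|\,d\mu .
\end{equation}
The integral of the right side over $[0,2\pi]$ is $4\int w\sqrt{p^2+q^2}\,d\mu\le4s(w)$. By \eqref{eq:s} and continuity, equality holds in \eqref{eq:lift} for every $t$.

Since $N(x)=x(w)=\int wp\,d\mu$, the case $t=0$ gives $p\ge0$ almost everywhere. Likewise $q\ge0$. The case $t=-\pi/4$ gives $N(x-y)=\int w|p-q|\,d\mu$. Let $z$ be the restriction of $\min(p,q)\mu$ to $A(K)$. Then $0\le z\le x,y$, and $(x+y-2z)(w)=N(x-y)$. If $z'\le x,y$, then $x+y-2z'\ge\pm(x-y)$. Hence $(x+y-2z')(w)\ge N(x-y)$, that is, $z'(w)\le z(w)$.
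\end{proof}

\begin{theorem}\label{thm:choquet}
For a compact convex set $K$ of any dimension, the following are equivalent.
\begin{enumerate}
\item $K$ is a Choquet simplex.
\item $\Wmax_m(K)=\Wmin_m(K)$ for all $m$.
\item $\Wmax_2(K)=\Wmin_2(K)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1) $\Rightarrow$ (2) goes back to Namioka and Phelps \cite{NP}. A positive map $A(K)\to H_m$ is the same thing as a positive map $H_m\to V$, and composing with $J$ gives the extension. Clearly (2) implies (3).

Assume (3), and let $x,y\in V$ be positive. Choose $z_0$ maximizing $z(1)$ on the weak-$*$ compact set $\{z:0\le z\le x,y\}$. Then $0$ is the only positive common lower bound of $x-z_0$ and $y-z_0$. By Lemma \ref{lem:choquet}, every common lower bound $z'$ of these two functionals has $z'(w)\le0$ for all strictly positive $w$, so $z'\le0$. Thus $z_0$ is the infimum of $x$ and $y$ in $V$. Any two elements of $V$ become positive after a common translation, so $V$ is a lattice.
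\end{proof}

\begin{remark}
Condition (3) says that the minimal and maximal tensor products of $K$ with the state space of $M_2$, a three dimensional ball, agree. Namioka and Phelps \cite{NP} characterized Choquet simplices in this way with a square in place of the ball. Barker's conjecture, as stated in \cite{MR}, asserts that any set other than a simplex will do. We do not settle it in that generality.
\end{remark}

\section{Sharp constants for symmetric bodies}\label{sec:sym}

The maximum in the next theorem is the norm $\gamma_2^*$, dual to factorization through Hilbert space, of the identity map between the spaces with unit balls $K$ and $L$. The proof uses Tsirelson's correspondence between vectors and observables \cite{Tsi}. Two earlier results are close to it. La Piana and M\"uller-Hermes \cite{LM} obtain the same norm when testing against Lorentz cones instead of matrix cones. For operator spaces, a version up to constants is due to Paulsen and Pisier (see \cite[Chapter 3]{Pis}).

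\begin{theorem}\label{thm:sym}
For symmetric convex bodies $K,L\subseteq\bR^d$,
\[
\theta(K,L)=\max\{\tr(AB):A,B\in M_d(\bR),\ A\bB_2\subseteq K,\ BL\subseteq\bB_2\}.
\]
\end{theorem}

\begin{proof}
Let $L'$ be the polar of $L$. By \cite[Theorem 4.7]{DDSS}, $X\in\Wmin(L)$ if and only if $\sum X_i\otimes Y_i\le I$ for all $Y\in\Wmax(L')$. So $\theta(K,L)$ is the supremum of the numbers
\begin{equation}\label{eq:corr}
\sum_i\langle(X_i\otimes Y_i)\psi,\psi\rangle,\qquad X\in\Wmax(K),\ Y\in\Wmax(L'),\ \|\psi\|=1 .
\end{equation}
Given $A$ and $B$ as in the statement, take $X_i=\sum_aA_{ia}\Gamma_a$ and $Y_i=\sum_aB_{ai}\Gamma_a^t$. Their joint numerical ranges lie in $A\bB_2\subseteq K$ and $B^t\bB_2\subseteq L'$. For $\psi$ proportional to $\sum_ke_k\otimes e_k$ we have $\langle(P\otimes Q)\psi,\psi\rangle=\tau(PQ^t)$, so \eqref{eq:corr} equals $\tr(AB)$.

Conversely, given $X,Y,\psi$, put $x_i=(X_i\otimes I)\psi$ and $y_i=(I\otimes Y_i)\psi$. Let $(\varphi_a)$ be an orthonormal basis, for $\operatorname{Re}\langle\cdot,\cdot\rangle$, of the real span of the $x_i$. Set $A_{ia}=\operatorname{Re}\langle x_i,\varphi_a\rangle$ and $B_{ai}=\operatorname{Re}\langle y_i,\varphi_a\rangle$, padded with zeros to size $d\times d$. Then \eqref{eq:corr} equals $\tr(AB)$. By symmetry of the bodies, for $f\in\bR^d$ and $z\in L$,
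\[
|A^tf|\le\Big\|\sum f_iX_i\Big\|\le\max_{x\in K}\langle f,x\rangle,\qquad|Bz|\le\Big\|\sum z_iY_i\Big\|\le1 .
\]
Hence $A\bB_2\subseteq K$ and $BL\subseteq\bB_2$.
\end{proof}

\begin{corollary}\label{cor:irr}
Let $K$ and $L$ be symmetric convex bodies, each invariant under an irreducible group of orthogonal matrices. Let $r$ be the inradius of $K$ and $R$ the circumradius of $L$. Then $\theta(K,L)=dr/R$ and $\theta(K)=d/\rho(K,\bB_2)$. In particular, for $1\le p,q\le\infty$,
\[
\theta(\bB_p,\bB_q)=d^{\,1-(1/p-1/2)^+-(1/2-1/q)^+}.
\]
\end{corollary}

\begin{proof}
We may take the groups to be compact. By irreducibility, the average of $gSg^t$ over either group is $(\tr S/d)I$ for every symmetric matrix $S$. Let $A,B$ be as in Theorem \ref{thm:sym}. Choose a unit vector $f$ with $\max_K\langle f,\cdot\rangle=r$, and $z\in L$ with $|z|=R$. Averaging the inequalities $|A^tgf|^2\le r^2$ and $|Bgz|^2\le1$ gives $\tr(AA^t)\le dr^2$ and $\tr(B^tB)\le d/R^2$. So $\tr(AB)\le dr/R$, with equality for $A=rI$ and $B=I/R$. For $L=K$ we have $\rho(K,\bB_2)\le R/r$, so $\theta(K)\le d/\rho(K,\bB_2)$, and \eqref{eq:known} gives equality.
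\end{proof}

\begin{remark}
It is asked in \cite[Problem 5.13]{PSS} whether $K=-K$ suffices for $\theta(K)=d/\rho(K,\bB_2)$. It does not. Let $K$ be the product of a $(d-1)$-dimensional Euclidean unit ball and $[-1,1]$, with $d\ge4$. Taking $A=B$ to be the projection onto the first factor gives $\theta(K)\ge d-1$. But $K$ has a square central section, so $d/\rho(K,\bB_2)\le d/\sqrt2<d-1$.
\end{remark}

\section{The ellipsoid is the only body with the largest dilation constant}\label{sec:ellipsoid}

The bound $d+2$ in \cite{FNT,PSS} comes from placing a simplex between $K$ and a homothetic copy of $K$. We instead let the minimax theorem choose the center of the homothety.

Let $K\subseteq\bR^d$ be a convex body, with $C\subseteq V=\bR^{d+1}$ and $u$ as in Lemma \ref{lem:cone}. Each pair $X\in C^{\max}_m$, $Y\in(C^*)^{\max}_m$ determines an operator $M$ on $V$ by
\[
f(Mx)=\tr\big(f(X)Y(x)\big)\qquad(x\in V,\ f\in V^*).
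\]
Then $MC\subseteq C$, and $\langle Y,TX\rangle=\tr(TM)=\tr M+\eps\,u(Me)$. Taking direct sums shows that these operators form a convex cone. Let $\cM$ be its closure.

\begin{lemma}\label{lem:minimax}
We have $\otheta(K)-1=\max\{-\tr M:M\in\cM,\ u\circ M\le u\}$. For every $\eps\ge\otheta(K)-1$, there is $e\in K$ such that $(C,e,u)$ is $\eps$-dilatable.
\end{lemma}

\begin{proof}
Fix $e_0\in\Int K$. Since $e_0$ is an order unit, $\cM_1=\{M\in\cM:u(Me_0)=1\}$ is a compact convex base of $\cM$. The set in the statement is compact for the same reason, and it contains $0$. Let $\eps\ge0$. By \eqref{eq:pairing}, some $e\in K$ makes $(C,e,u)$ $\eps$-dilatable exactly when
\[
\max_{e\in K}\ \min_{M\in\cM_1}\big(\tr M+\eps\,u(Me)\big)\ge0 .
\]
The expression is affine in each variable, so the maximum and minimum may be interchanged. The condition becomes $-\tr M\le\eps\max_{e\in K}u(Me)$ for all $M\in\cM$. Both assertions now follow from homogeneity and Lemma \ref{lem:cone}.
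\end{proof}

\begin{theorem}\label{thm:ellipsoid}
Every convex body $K\subseteq\bR^d$ contains a point $e$ such that
\[
\Wmax(K)\subseteq\Wmin\big(e+d(K-e)\big).
\]
In particular $\otheta(K)\le d$. Equality holds if and only if $K$ is an ellipsoid.
\end{theorem}

\begin{proof}
Let $M$ attain the maximum in Lemma \ref{lem:minimax}. It maps the convex body $\conv(K\cup\{0\})\subseteq V$ into itself, so its powers are bounded, and its spectral radius $r$ is at most $1$. By the Perron--Frobenius theorem for cones \cite[Chapter 1]{BP}, $r$ is an eigenvalue of $M$ with an eigenvector in $C$. The other $d$ eigenvalues have real part at least $-r$. Therefore
\[
\otheta(K)-1=-\tr M\le(d-1)r\le d-1 .
\]
Lemmas \ref{lem:minimax} and \ref{lem:cone}, with $\eps=d-1$, give the inclusion.

Ellipsoids give equality by \eqref{eq:known}. For the converse, suppose that $\otheta(K)=d$. We may assume $d\ge2$. Then $r=1$ and the other eigenvalues all equal $-1$. Since $M$ is power bounded, it is diagonalizable, and $M^2=I$. From $u=u\circ M^2\le u\circ M\le u$ we get $u\circ M=u$. So $M$ maps $K$ into itself, fixes a point of $K$, and equals $-I$ on $\ker u$. Thus $K$ has a center of symmetry, which we move to the origin.

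Now $\theta(K)\ge\otheta(K)=d$, so Theorem \ref{thm:sym} gives $A,B$ with $A\bB_2\subseteq K$, $BK\subseteq\bB_2$ and $\tr(AB)\ge d$. The matrix $AB$ maps $K$ into itself, so it is power bounded, and the trace condition forces $AB=I$. Hence $K=ABK\subseteq A\bB_2\subseteq K$, and $K$ is an ellipsoid.
\end{proof}

The simplex and the ellipsoid are therefore the unique bodies at the two ends of the range $1\le\otheta(K)\le d$. We close with a question about the bodies in between.

\begin{problem}
For which $c>1$ is $\orho(K,\Delta_d)$ bounded, independently of $d$, over all convex bodies with $\otheta(K)\le c$? By Theorem \ref{thm:stable}, this holds for $c<1+10^{-7}$.
\end{problem}

\end{document}
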